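\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem*{df-no-num}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\Het}{{\rm H}^{\bullet}}
\newcommand{\Inv}{{\rm Inv}^{\bullet}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Cohomological invariants of $\Mcal_4$ and $\Mcal_5$]{The cohomological invariants of curves of genus four and five}
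\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mod $2$ cohomological invariants of the moduli stack $\Mcal_4$ over every field of characteristic zero, and those of $\Mcal_5$ over every field containing the real algebraic numbers. They form free modules whose ranks, $8$ and $9$, are the numbers of topological types of real curves. Over the latter fields, evaluation on real curves also determines all products.

In the Appendix we prove that these stacks have no nonconstant invariants modulo an odd prime.
\end{abstract}
\maketitle

\section*{Introduction}

A cohomological invariant attaches to every object of a given kind over a field $F$ a class in the Galois cohomology ring
\[ \Het_\ell(F)=\oplus_i\, {\rm H}^i(F,\mu_\ell^{\otimes i}). \]
The discriminant of an \'etale algebra and the Stiefel--Whitney classes of a quadratic form are the basic examples. The theory for torsors under an algebraic group is presented in \cite{GMS}. Pirisi \cite{Pir1} carried it over to general moduli problems.

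\begin{df-no-num}
A mod $\ell$ cohomological invariant of a smooth algebraic stack $\Xcal$ over $k$ assigns a class in $\Het_\ell(F)$ to each point of $\Xcal$ over a field $F/k$, compatibly with field extensions and with specialization over henselian discrete valuation rings.
\end{df-no-num}

These invariants form a graded $\Het_\ell(k)$-algebra $\Inv(\Xcal,{\rm H}_\ell)$, written $\Inv(\Xcal)$ when $\ell=2$. The motivating example is the stack $\Mcal_g$ of smooth curves of genus $g$.

The stacks of hyperelliptic curves, and $\Mcal_2$ among them, were treated in \cite{Pir2,DL1}. In even genus, Di Lorenzo and Pirisi \cite{DLP1} found explicit generators and their products over any field of characteristic different from $2$. Less is known about general curves. The Brauer group of $\Mcal_3$ is computed in \cite{DLP2}, and Di Lorenzo \cite{DL2} found a free submodule of $\Inv(\Mcal_3)$ of rank five. For $g\geq4$ the Brauer group of $\Mcal_g$ over $\CC$ vanishes \cite{FP}. Jaramillo Puentes and Pirisi \cite{JPP} used theta characteristics to produce nonzero invariants of degrees $2^{g-2}$ and $2^{g-1}$ over totally real fields. For $g\geq 4$ these works leave three questions:

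\begin{itemize}
\item Are there nonconstant invariants over an algebraically closed field?
\item Can we list all the invariants?
\item How do they multiply?
\end{itemize}

We answer them for $g=4$ and $g=5$.

\begin{thm-no-num}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item The $\Het_2(k)$-module $\Inv(\Mcal_4)$ is free, with generators of degrees
\[0,\ 3,\ 4,\ 5,\ 6,\ 6,\ 8,\ 9.\]
\item If $k$ contains the real algebraic numbers, for instance if $k$ is algebraically closed, then $\Inv(\Mcal_5)$ is free, with generators of degrees
\[0,\ 4,\ 5,\ 6,\ 7,\ 9,\ 10,\ 12,\ 12.\]
For arbitrary $k$ the same description holds in degrees less than $12$.
\item For every odd prime $\ell$, the mod $\ell$ invariants of $\Mcal_4$ and $\Mcal_5$ are constant.
\end{enumerate}
\end{thm-no-num}

There are $8$ topological types of real curves of genus four and $9$ of genus five. We will see that over $\RR$ an invariant is determined by its values on real curves, and that $\Inv(\Mcal_g)$ is the Rees algebra of an explicit filtration on the functions of the topological type. This gives all products (Theorem \ref{thm:mult}). It parallels Serre's description of the invariants of a Weyl group by conjugacy classes of involutions \cite{Ser}. On the link between unramified cohomology and real components see \cite{CTP,BL}.

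The proof consists of two bounds which turn out to agree. For the upper bound we take iterated residues along the boundary of $\overline{\Mcal}_g$. With one exception, the last nonzero residues are constants indexed by graphs (Section \ref{sec:deg}). They satisfy relations of the kind that govern the top weight cohomology of $\Mcal_g$ \cite{CGP}, together with one more relation which matters only mod $2$. We solve these relations in Section \ref{sec:graphs}.

For the lower bound we attach \'etale algebras to a curve, as in \cite{DLP1}. Following \cite{JPP} we use theta characteristics, to which we add triple coverings in genus four. We form combinations of trace forms whose signatures are divisible by high powers of $2$ (Section \ref{sec:forms}). The upper bound lets us move them into the corresponding powers of the fundamental ideal, and their leading terms are our generators. One more generator, of degree $g+2$, is an obstruction to the existence of a rational point (Section \ref{sec:last}). It is the analogue of the invariant $\beta_{g+2}$ of \cite{DLP1}.

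The two generators of degree $12$ in genus five come from a topological construction. We have not been able to descend both of them to $\QQ$, which explains the hypothesis in (2). We prove nothing for $g\geq6$. Appendix \ref{app:odd} deals with odd primes.

\subsection*{Notation}
All fields have characteristic zero, and $\RR_0$ is the field of real algebraic numbers. We omit $\ell$ from the notation when it is $2$ or is clear from the context. We put $\rho=\{-1\}$, so that $\Het(\RR_0)=\Het(\RR)=\FF_2[\rho]$. We write $A^i$ for the (equivariant) Chow groups with coefficients in ${\rm H}_\ell$.

\section{Preliminaries}

\subsection{Residues}\label{sec:res}
For a smooth quotient stack we have $\Inv(\Xcal)=A^0(\Xcal)$. We use the following facts, for which see \cite{Rost,Pir1} and \cite[Sec. 1.2]{DLP1}.

\begin{itemize}
\item An invariant is determined by its restriction to a dense open substack. An invariant of such a substack extends if and only if it is unramified in codimension one.
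\item Invariants satisfy descent for smooth representable maps which are surjective on field-valued points.
\item Vector bundles and their projectivizations induce isomorphisms on invariants. A smooth proper rational variety has only constant invariants.
\item Universal homeomorphisms induce isomorphisms on the groups $A^i$.
\item For a reduced divisor $\Dcal\subset\Xcal$ there is an exact sequence
\begin{equation}\label{eq:loc}
0\to\Inv(\Xcal)\to\Inv(\Xcal\smallsetminus\Dcal)\xrightarrow{\partial}A^0(\Dcal)\to A^1(\Xcal).
\end{equation}
At a smooth $F$-point of $\Dcal$, the residue can be computed on any transversal $F[[t]]$-point. Moreover $A^1(\bA^n)=0$ and $A^1(\PP^1)=\Het(k)$.
\end{itemize}

\subsection{Real curves}\label{sec:real}
A real curve $C$ of genus $g$ has type $\emptyset$ if it has no real points. Otherwise let $s$ be the number of its ovals. The type is $\tN_s$ if $C(\CC)\smallsetminus C(\RR)$ is connected, and $\tD_s$ if it is not. The types that occur are $\emptyset$, the $\tN_s$ with $1\leq s\leq g$, and the $\tD_s$ with $1\leq s\leq g+1$ and $s\equiv g+1 \bmod 2$. The curves of a given type form a connected family \cite{SS}. Hence a mod $2$ invariant $\xi$ of degree $d$, defined over a subfield of $\RR$, gives an $\FF_2$-valued function $\ev(\xi)$ on the set of types, by
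\[\xi(C)=\ev(\xi)(C)\cdot\rho^d.\]

Put $\nu=s-1$ if $s>0$. For the type $\emptyset$, let $\nu\in\{0,1\}$ have the parity of $g$. Put $\delta=0$ on the types $\tN_s$ and $\delta=1$ on the others. We need these results from \cite[Sec. 2--5]{GH}, where $J$ is the Jacobian of $C$.
\begin{enumerate}[label=(G\arabic*)]
\item The group $J(\RR)[2]$ has order $2^{g+\nu}$.
\item There are $2^{g-1}(2^\nu+\delta)$ even and $2^{g-1}(2^\nu-\delta)$ odd real theta characteristics.
\item Let $C$ have type $\emptyset$. Then line bundles on $C$ have even degree. If $g$ is odd, exactly half of the points of $J(\RR)[2]$ come from line bundles on $C$.
\end{enumerate}

\subsection{Quadratic forms}
By a \emph{form on $\Mcal_g$} we mean the Witt class $q$ of a vector bundle with a nondegenerate quadratic form. Suppose that all its values lie in the power $I^e$ of the fundamental ideal. The isomorphism $I^e(F)/I^{e+1}(F)\simeq{\rm H}^e(F)$ of \cite{OVV} commutes with specialization, so it gives an invariant $[q]_e$ of degree $e$. This invariant vanishes exactly when all the values of $q$ lie in $I^{e+1}$. Over a subfield of $\RR$ we have
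\[\ev([q]_e)=2^{-e}\sgn(q)\bmod 2,\]
where $\sgn(q)$ is the signature, seen as a function of the type.

\section{Degeneration to nodal curves}\label{sec:deg}

In this Section $\ell$ is any prime.

\subsection{Curves with points and pairs}
For $2h-2+n+2l>0$, let
\[\Ncal_{h,n,l}=[\Mcal_{h,n+2l}/(\ZZ/2)^l]\]
be the stack of smooth curves of genus $h$ with $n$ points and $l$ unordered pairs of points. We enlarge it in two ways.
\begin{itemize}
\item In $\Ncal'_{h,n,l}$ we allow stable marked curves in which no node separates two parts of positive genus.
\item In $\Ncal^+_{h,n,l}$ the curve is smooth and the markings are disjoint, but a pair may be any effective divisor of degree two.
\end{itemize}

\begin{lm}\label{lm:const}
Suppose that $2h+n+2l\leq10$. An invariant $\eta$ of $\Ncal=\Ncal_{h,n,l}$ which extends to both $\Ncal'$ and $\Ncal^+$ is constant.
\end{lm}
\begin{proof}
Put $N=n+2l$, and consider a family of marked curves over a discrete valuation ring, with generic fibre in $\Ncal$. The pullback of $\eta$ is unramified in each of the following cases:
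\begin{itemize}
\item the special fibre lies in $\Ncal^+$;
\item it is smooth, and just two of the $N$ points collide, these not forming a pair;
\item it is nodal, no node separates two parts of positive genus, and the $N$ points are smooth and distinct.
\end{itemize}
Indeed, in the last two cases stabilization gives a map to $\Ncal'$.

\emph{Genus $0$.} If $n>0$ the curve is $\PP^1$, and we use the family over $(\PP^1)^n\times({\rm Sym}^2\PP^1)^l$. If $n=0$ we use plane conics with pairs cut out by lines, parametrized by $\PP^5\times(\PP^2)^l$. Only the three cases above occur in codimension one, so the pullback of $\eta$ is constant. Every field-valued point of $\Ncal$ appears in the family.

\emph{Genus $1,2,3$.} For $h=3$ let $|L|=\PP^{14}$ be the system of quartics on $S=\PP^2$. For $h=1,2$ let $|L|=\PP^{3h+5}$ be the system of curves
\[a_0y^2+a_1(x)y+a_2(x)=0,\qquad \deg a_i\leq i(h+1),\]
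on the Hirzebruch surface $S$ of degree $h+1$. The singular curves that occur in codimension one are irreducible with one node, or (when $a_0=0$) consist of two smooth rational curves crossing at $h+1$ points.

Let $B=S^n\times{\rm Hilb}^2(S)^l$, and let $I\subset|L|\times B$ be the incidence variety. It is locally defined by $N$ equations, and all its fibres over $|L|$ have dimension $N$. So every component dominates $|L|$, and $I$ is irreducible of dimension $\dim|L|+N$. By equidimensionality, only our three cases occur in codimension one.

The fibres of $I\to B$ are projective spaces, nonempty because $N\leq\dim|L|$. As $I$ is irreducible, their dimension can jump only in codimension at least two. Away from the jumping locus $I$ is a projective bundle, so it has only constant invariants. Thus $\eta$ is constant on the open subset of $I$ that maps to $\Ncal$. Every field-valued point of $\Ncal$, non-hyperelliptic if $h=3$, lifts to this subset. For $h=1$ the markings provide the required divisor of degree two.

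\emph{Genus $4,5$.} Let $V$ be the vector space of pairs consisting of a quadric and a cubic in four variables, or of triples of quadrics in five variables. Outside codimension two, a point of $V$ defines a curve which is smooth, or irreducible with one node. This settles the case $N=0$.

Otherwise $h=4$ and $N\leq2$. Define $B$ and $I\subset V\times B$ as before, with $S=\PP^3$, removing the diagonal from $B$ if $n=2$. Then $I$ is a vector bundle over $B$. The equations which do not define a curve have codimension at least $10$ in $V$, and $\dim B\leq6$. So they do not contribute a divisor to $I$, and we conclude as above.
\end{proof}

For $h\geq1$, the divisor of irreducible one-nodal curves in $\Ncal'_{h,n,l}$ is $\Ncal_{h-1,n,l+1}$.

\begin{lm}\label{lm:cusp}
The residue along this divisor of an invariant of $\Ncal_{h,n,l}$ is unramified along the divisor of $\Ncal^+_{h-1,n,l+1}$ where the last pair is nonreduced.
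\end{lm}
\begin{proof}
Add to $\Ncal_{h,n,l}$ the irreducible curves with one node or one cusp away from the markings. We get a smooth stack in which the singular curves form a divisor $\Dcal$, and the residue lies in $A^0(\Dcal)$. Pinching the last pair to a point gives the normalization of $\Dcal$. Near a cuspidal curve this is the parametrization $t\mapsto\{y^2=x^2(x+t)\}$ of the discriminant of the cusp, which is a universal homeomorphism. So the residue is unramified on the normalization.
\end{proof}

\subsection{Iterated residues}
From now on $g$ is $4$ or $5$, unless stated otherwise. Let $\Gamma$ be a stable graph of genus $g$ with numbered edges, and let $\Ncal_\Gamma$ be the stack of stable curves with numbered nodes and dual graph $\Gamma$. If $e$ is the last edge, then $\Ncal_\Gamma$ is a smooth divisor in the smooth stack $\Ncal_{\Gamma/e}\cup\Ncal_\Gamma$. Taking successive residues, an invariant $\xi$ of $\Mcal_g$ gives invariants
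\[\xi_\Gamma\in\Inv(\Ncal_\Gamma).\]
Residues along transversal divisors anticommute, so renumbering the edges multiplies $\xi_\Gamma$ by the sign of the permutation.

We call $\Gamma$ \emph{admissible} if it has at most one vertex of positive genus, and \emph{rational} if it has none. Let $\Theta$ be the rational graph with two vertices joined by $g+1$ edges. If $\Gamma\neq\Theta$ is admissible, an automorphism which preserves each edge can only reverse loops. Therefore
\[\Ncal_\Gamma=\prod_v\Ncal_{h_v,n_v,l_v},\]
where the vertex $v$ has genus $h_v$, and carries $l_v$ loops and $n_v$ other edges. An $F$-point of $\Ncal_\Theta$ is a quadratic \'etale algebra $K=F[\sqrt u]$ together with a $K$-point of $\Mcal_{0,g+1}$.

Let $L_r$ be the module of invariants $\xi$ such that $\xi_\Gamma=0$ for every admissible $\Gamma$ with more than $r$ edges. Then $L_{-1}=0$ and $L_{3g-3}=\Inv(\Mcal_g)$.

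\begin{prop}\label{prop:lead}
Let $\xi\in L_r$, and let $\Gamma$ be admissible with $r$ edges. If $\Gamma\neq\Theta$, then $\xi_\Gamma$ is a constant $c_\Gamma\in\Het(k)$. If $\Gamma=\Theta$, then $\xi_\Gamma=c_\Theta+b\cdot\{u\}$ for constants $c_\Theta$ and $b$, with $b=0$ when $\ell$ is odd.
\end{prop}
\begin{proof}
The boundary divisors of $\prod\Ncal'_{h_v,n_v,l_v}$ correspond to admissible graphs with $r+1$ edges, so $\xi_\Gamma$ extends to this stack. It extends to $\prod\Ncal^+_{h_v,n_v,l_v}$ by Lemma \ref{lm:cusp}, since any loop can be numbered last. Stability gives $2h_v+n_v+2l_v\leq2g\leq 10$. We conclude by applying Lemma \ref{lm:const} to one factor at a time.

For fixed $K/F$, the invariant $\xi_\Theta$ extends in the same way to the Weil restriction of $\overline{\Mcal}_{0,g+1}$ from $K$ to $F$, which is smooth, proper and rational. So $\xi_\Theta$ depends only on $K$. The invariants of $\ZZ/2$ have the stated form \cite{GMS}.
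\end{proof}

Let $\Gamma_0$ be admissible with $r-1$ edges, and let $H$ be the set of half-edges at one of its vertices $v$. For $S\subseteq H$, move the half-edges in $S$ to a new vertex of genus zero, and join it to $v$ by a new edge, numbered last. We write $c_S$ for the constant attached to the resulting graph, and put $c_S=0$ if that graph is unstable.

\begin{prop}\label{prop:rel}
Let $\xi\in L_r$.
\begin{enumerate}
\item If $\Gamma$ is admissible with $r$ edges and is not rational, then $c_\Gamma=0$ unless $\Gamma$ has a single vertex and $r\in\{0,g-1\}$.
\item If $\Gamma_0$ is rational, then for all $S\subseteq H$ and $i\in H$ we have
\[c_S=\sum_{\{j,j'\}\subseteq S}c_{jj'},\qquad\sum_{j\neq i}c_{ij}=0.\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $h$ be the genus of $v$. Fixing pointed curves over $k$ at the other vertices, pull $\xi_{\Gamma_0}$ back to $\Mcal_{h,|H|}$. Its residues along the boundary divisors $\Dcal$ of $\Ncal'_{h,|H|,0}$ are constants $c_\Dcal$. These are the $c_S$ and, if $h>0$, one more constant $c_{\rm irr}$. By \eqref{eq:loc}, every family over $\PP^1$ in this stack gives a relation $\sum c_\Dcal\deg\Dcal=0$.

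We use the families in which a rational curve with four special points varies in $\overline{\Mcal}_{0,4}$, with fixed curves attached to it. The new node in each of the three degenerate fibres contributes $1$ to the degree of its divisor. Each of the four points which is a branch of a node contributes $-1$.

Suppose that $h\geq1$, and let $S_1,S_2\subset H$ be disjoint and nonempty. At two of the points attach rational tails carrying $S_1$ and $S_2$. At the other two attach one curve of genus $h-1$ carrying the remaining markings. Unstable components are contracted. We get
\[c_{S_1\cup S_2}+2c_{\rm irr}=c_{S_1}+c_{S_2}+2c_{\rm irr},\]
so all the $c_S$ vanish by induction. If $h\geq3$, attach at all four points one curve of genus $h-3$ carrying the markings. We get $3c_{\rm irr}=4c_{\rm irr}$. Statement (1) follows by contracting a suitable edge at the vertex of positive genus of $\Gamma$.

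Suppose that $h=0$. Disjoint nonempty sets $S_1,S_2,S_3$ whose union is not $H$ give
\[c_{S_1\cup S_2}+c_{S_1\cup S_3}+c_{S_2\cup S_3}=c_{S_1}+c_{S_2}+c_{S_3}+c_{S_1\cup S_2\cup S_3}.\]
The first formula of (2) follows by induction for $S\neq H$. Compare it for $H\smallsetminus\{j\}$ and $H\smallsetminus\{i,j\}$, using $c_S=c_{H\smallsetminus S}$, to get the second formula. The two together give the case $S=H$.
\end{proof}

A \emph{bubble} consists of two trivalent vertices joined by two edges.

\begin{lm}\label{lm:bubble}
Let $\ell=2$. If a rational graph $\Gamma$ contains a bubble, then $\xi_\Gamma=0$.
\end{lm}
\begin{proof}
Contracting both edges of the bubble gives a graph $\Gamma_0$ with a bivalent vertex of genus one. Fix curves at the other vertices, over any field, and let $\eta$ be the resulting pullback of $\xi_{\Gamma_0}$ to $\Mcal_{1,2}$. It suffices to prove that $\eta=0$.

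A residue along a smooth divisor is killed by the first Chern class of the normal bundle, by \eqref{eq:loc}. Applying this to an edge at the bivalent vertex gives $c_1(T)\eta=0$, where $T$ is the tangent line at the first marking. By \eqref{eq:loc} again, $\eta$ is the residue along the zero section of an invariant of $U=T\smallsetminus0$. We show that all invariants of $U$ come from $\Mcal_{1,2}$, so that this residue is zero.

Writing the curve as $y^2=x^4+a_2x^2+a_3x+a_4$, with the markings at infinity, identifies $U$ with the complement of the discriminant in $\bA^3$. The polynomials $(x-t)^2((x+t)^2-u)$ with $u\neq0$ give a universal homeomorphism from $\bA^1\times\mathbb G_m$ to an open subset of the discriminant. So the residue of an invariant of $U$ along the discriminant is a combination of $1$ and $\{u\}$. The first two Stiefel--Whitney classes of the trace form of the quartic have residues $1$ and $\{2u\}$. Together with $1$ they therefore generate $\Inv(U)$, and they are defined on $\Mcal_{1,2}$.
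\end{proof}

\section{The upper bound}\label{sec:graphs}

Let $\ell=2$ and $\xi\in L_r$. All graphs in this Section are rational, and we write $\Gamma$ for $c_\Gamma$. We will use the following consequences of Proposition \ref{prop:rel} and Lemma \ref{lm:bubble}.
\begin{itemize}
\item[(P)] Let $e$ join two distinct vertices $u$ and $v$. Then $\Gamma$ is the sum of the graphs obtained by keeping at $u$ the edge $e$ and two more half-edges, and moving the other half-edges of $u$ to $v$. We call this \emph{pushing $u$ along $e$}.
\item[(S)] At each vertex of a graph with $r-1$ edges, $\sum_{j\neq i}c_{ij}=0$ and $\sum_{\{i,j\}}c_{ij}=0$. At a vertex of valence four, the first formula says that the three ways of splitting the vertex add up to zero. This is the IHX relation \cite{BN}.
\item[(B)] A graph with a bubble is zero.
\item[(Z)] Let $e$ join two trivalent vertices. If an automorphism exchanges the other two half-edges at one end of $e$ and fixes those at the other end, then the graph is zero.
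\end{itemize}
Rule (Z) holds because the other two terms of the IHX relation at $e$ are isomorphic.

Choose a vertex, the \emph{root}, and a spanning tree. Push every other vertex along the tree towards the root, starting with the farthest ones. This writes any graph as a sum of graphs in which all vertices but the root are trivalent.

We write such a graph as the product of the components that remain when the root is removed. The half-edges at the root are called \emph{hairs}. A component with first Betti number $p$ and $m$ hairs contributes $p+m-1$ to the genus. A graph with $m$ hairs in total has $3g-m$ edges. We name some components:
\begin{itemize}
\item $s$ is a loop at the root;
\item $Y$ is a single vertex with three hairs;
\item $w_m$ is a circle with $m$ hairs;
\item $\theta_{abc}$ consists of two vertices joined by three arcs, which carry $a$, $b$ and $c$ hairs.
\end{itemize}

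\begin{prop}\label{prop:graphs}
Modulo these relations, every graph is a sum of graphs from the following list, where the number of edges is given in brackets.
\begin{itemize}
\item For $g=4$: $s^4\ (4)$, $s^2Y\ (5)$, $Y^2\ (6)$, $w_4\ (8)$, and the triangular prism $(9)$.
\item For $g=5$: $s^5\ (5)$, $s^3Y\ (6)$, $sw_4\ (9)$, $w_5\ (10)$, and two trivalent graphs $(12)$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose first that the root is trivalent too. By (Z) and (B) we may assume that there are no loops or parallel edges. In genus four this leaves the prism and $K_{3,3}$, and the latter vanishes by (Z).

In genus five it leaves the five connected simple cubic graphs on eight vertices. They are the cube, the M\"obius ladder, the prism and $K_{3,3}$ with one vertex replaced by a triangle, and the graph obtained by joining two copies of $K_4$ minus an edge. The last two vanish by (Z), applied to an edge leaving the triangle and to a joining edge. The IHX relation writes the cube as a sum of two graphs which are not bipartite. So two generators suffice.

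Now let the root have valence at least four, and let $D$ stand for any product of components. By (Z) we may discard components other than $w_1$ which contain a loop, and components other than $Y$ in which a vertex has two hairs. Thus a component different from $s$ and $Y$ is a circle or a trivalent graph, with hairs attached along its edges.

\emph{Step 1: $w_1D=w_2D=0$.} The second graph has a bubble. For the first, apply $\sum_{j\neq i}c_{ij}=0$ to $sD$, where $i$ is an end of $s$. The other end of $s$ gives $w_1D$. The two ends of any other loop give equal terms, and the remaining terms vanish by (Z).

\emph{Step 2: components with $p\geq3$.} By the genus count, either the graph is $sX$ and $X$ has two hairs, or it has a component $X$ with $p=3$ and one hair.

In the first case push the root along a hair of $X$. Two terms cancel, and the third has the form $w_1D$ with respect to a new root. In the second case $X$ has no loops or parallel edges, so it is $K_4$ with a hair on one edge. The IHX relation says that placing a hair on each of the three edges at a vertex gives graphs with sum zero. Here the three graphs are isomorphic, so they vanish.

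\emph{Step 3: components with $p=2$.} If two circles are joined by an arc, each circle must carry two hairs to avoid loops and bubbles. Then the arc has no hair, and (Z) applies to it.

By (B), in $\theta_{abc}$ we may assume that at most one index is zero. The IHX relation $\theta_{a+1,b,c}+\theta_{a,b+1,c}+\theta_{a,b,c+1}=0$ gives
\[\theta_{111}D=0,\qquad\theta_{211}=0,\qquad\theta_{310}=\theta_{220}.\]
The relation $\sum_{\{i,j\}}c_{ij}=0$ for $w_5$ reads $5\theta_{310}+5\theta_{211}=0$, so $\theta_{310}=0$. For $w_3D$ with $D\in\{s,s^2,Y\}$, the same relation reads $3\theta_{110}D=0$: the other terms cancel in pairs, or vanish by (Z) and Step 1. Only $\theta_{210}$ is left.

\emph{Step 4: moving a hair.} Let $X$ be $w_3$, $w_4$ or $\theta_{210}$. It has adjacent vertices $u$ and $v$ which both carry a hair. Let $X'$ be obtained by erasing the hair at $u$, and let $\Gamma$ be obtained from $XD$ by doubling that hair.

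Pushing $u$ along a hair and using (Z), we get $\Gamma=sXD$. If instead we push $u$ along $uv$, two terms cancel, and in the third $u$ keeps both hairs. Pushing $v$ along its hair and using (Z), we then get $\Gamma=YX'D$. Therefore
\[sw_3D=Yw_2D=0,\qquad sw_4=Yw_3,\qquad s\theta_{210}=Y\theta_{110}=0.\]

\emph{Step 5: $sY^2=0$.} Let $\Gamma$ have vertices $u$ and $v$ besides the root, with two edges between $u$ and $v$, four hairs at $u$ and one hair at $v$. Pushing $u$ along a hair and using (B) and (Z) gives $\Gamma=3sY^2$. Pushing $u$ towards $v$ gives four copies of one graph and six of another, so $\Gamma=0$.

The products that remain are those in the statement.
\end{proof}

Let $d_1\leq\dots\leq d_m$ be the sequence
\[(0,3,4,5,6,6,8,9)\ \text{ if }g=4,\qquad(0,4,5,6,7,9,10,12,12)\ \text{ if }g=5.\]

\begin{cor}\label{cor:chain}
There are graded submodules $0=M_0\subset\dots\subset M_m=\Inv(\Mcal_g)$ and $\Het(k)$-linear maps $\lambda_i:M_i\to\Het(k)$, compatible with extension of $k$, such that $\lambda_i$ lowers the degree by $d_i$ and has kernel $M_{i-1}$.
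\end{cor}
\begin{proof}
Refine the filtration $L_r$. By Propositions \ref{prop:lead}, \ref{prop:rel} and \ref{prop:graphs}, we may take as maps the constants $c_\Gamma$ for the one-vertex graphs with $0$ and $g-1$ edges, those for the graphs just listed, and the coefficient $b$. The last one is defined on $L_{g+1}$ and lowers the degree by $g+2$.
\end{proof}

\begin{cor}\label{cor:basis}
Let $k_0\subset\RR$, and fix an integer $e$. For each $i$ with $d_i\leq e$, let $\xi_i$ be an invariant of degree $d_i$ over $k_0$. Suppose that the functions $\ev(\xi_i)$ are linearly independent. Then over every $k\supset k_0$ the $\xi_i$ freely generate a submodule which contains all the invariants of degree at most $e$. If $e\geq d_m$, this submodule is $\Inv(\Mcal_g)$.
\end{cor}
\begin{proof}
An invariant of degree less than $d_{i+1}$ lies in $M_i$. So it suffices to prove that $\xi_i\in M_i$ and $\lambda_i(\xi_i)=1$, after $\FF_2$-linear changes among the $\xi_i$ of equal degree.

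Suppose this is known for $i\leq a$, so that $\xi_1,\dots,\xi_a$ is a basis of $M_a$. Let $\xi_{a+1},\dots,\xi_{a'}$ be the elements of the next degree, and let $W$ be their $\FF_2$-span. Then $W\subset M_{a'}$, and $W\cap M_a=0$ by the hypothesis on the $\ev(\xi_i)$. For $a<i\leq a'$, the map $\lambda_i$ sends $W\cap M_i$ to $\FF_2$. Since $\dim W=a'-a$, all these maps are nonzero.
\end{proof}

\section{Quadratic forms from \'etale algebras}\label{sec:forms}

Each row of the following table gives a degree and a function on types, described by its support. These will be the functions $\ev(\xi_i)$ of our generators. In each genus they form a basis of the space of all functions on types.
\[
\begin{array}{c|l}
\multicolumn{2}{c}{g=4}\\ \hline
0&\text{all types}\\
3&\tN_1,\tD_3,\tD_5\\
4&\emptyset,\tD_1,\tD_3,\tD_5\\
5&\tN_2\\
6&\emptyset\\
6&\tN_2,\tD_3,\tD_5\\
8&\tN_3,\tD_5\\
9&\tD_5\\
\multicolumn{2}{c}{}
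\end{array}
\qquad\qquad
\begin{array}{c|l}
\multicolumn{2}{c}{g=5}\\ \hline
0&\text{all types}\\
4&\emptyset,\tN_1,\tD_2,\tD_4,\tD_6\\
5&\emptyset,\tD_2,\tD_4,\tD_6\\
6&\emptyset,\tN_2,\tD_2\\
7&\emptyset\\
9&\tN_3,\tD_2\\
10&\tD_4,\tD_6\\
12&\tD_6\\
12&\tN_5
\end{array}
\]
The row supported on the single type $\emptyset$ will be called \emph{exceptional}. A form $q$ over $\QQ$ \emph{realizes} another row, of degree $d$, if $2^{-d}\sgn(q)$ is an integer valued lift of its function. When $d\geq g+2$ we require this only on the types different from $\emptyset$.

\subsection{Theta characteristics}
Theta characteristics correspond to the quadratic forms on $J[2]$ which refine the Weil pairing, and their parity is the Arf invariant \cite{Mum}. Let $T^+$ and $T^-$ be the trace forms of the \'etale algebras of even and odd theta characteristics.

The stabilizer of a quadratic form in the symplectic group has the Dickson character $\sigma\mapsto(-1)^{{\rm rk}(\sigma-1)}$. It defines a square class $u$ in the algebra of odd theta characteristics. Let $T'$ be the form $x\mapsto{\rm Tr}(ux^2)$. All three forms depend only on the Galois module $J[2]$ with its pairing.

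\begin{prop}\label{prop:theta}
Every non-exceptional row of degree less than $3g-3$ is realized by an integer polynomial in $T^+$, $T^-$, $T'$ and $\Lambda^2T^-$.
\end{prop}
\begin{proof}
Put $f=2^\nu-\delta$. Put $\kappa=2^{\nu-1}$ if $\nu$ is odd, and $\kappa=0$ otherwise. By (G1) and (G2),
\[\sgn T^-=2^{g-1}f,\qquad\sgn(T^+-T^-)=2^g\delta,\qquad\sgn T'=(-1)^{g-\nu}2^{g-1}f.\]
The form $T^--T'$ for $g=4$, and the form $T^++T'$ for $g=5$, has signature $2^{g+1}\kappa$. Moreover $\sgn\Lambda^2q=(\sgn(q)^2-{\rm rk}\,q)/2$ for any $q$. Hence the following functions are signatures of polynomials as in the statement:
\begin{equation}\label{eq:sig}
1,\quad2^{g-1}f,\quad2^g\delta,\quad2^{g+1}\kappa,\quad2^{2g-2}\tbinom f2,\quad2^{2g-1}f\delta.
\end{equation}
The first four realize the first four rows.

For $g=4$, on the types $(\tN_1,\dots,\tN_4;\tD_1,\tD_3,\tD_5)$ we have $f=(1,2,4,8;0,3,15)$. The rows of degree $6$ and $8$ are realized by
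\begin{align*}
2^6\tbinom f2&=2^6\,(0,1,6,28;\,0,3,105),\\
2^7\big(\tbinom f2-\kappa-f\delta\big)&=2^8\,(0,0,3,12;\,0,0,45).
\end{align*}
For $g=5$, on $(\tN_1,\dots,\tN_5;\tD_2,\tD_4,\tD_6)$ we have $f=(1,2,4,8,16;1,7,31)$, and we use
\begin{align*}
2^8\big(\tbinom f2-\kappa-\delta\big)&=2^9\,(0,0,3,12,60;\,-1,8,224),\\
2^9(f\delta-\delta)&=2^{10}\,(0,0,0,0,0;\,0,3,15).\qedhere
\end{align*}
\end{proof}

\subsection{Triple coverings}
Let $C$ have genus four. A nonzero class $\chi\in{\rm H}^1(C_{\overline F},\ZZ/3)$, taken up to sign, defines an \'etale cyclic covering $C_\chi$ with deck transformation $\zeta$. Let $V_\chi$ be the kernel of $1+\zeta+\zeta^2$ on the $2$-torsion of the Jacobian of $C_\chi$. It is a six-dimensional vector space over $\FF_4$, on which the Weil pairing is the trace of a nondegenerate hermitian form $\langle\,,\rangle$.

The pairs $(\pm\chi,\Lambda)$, where $\Lambda\subset V_\chi$ is a Lagrangian $\FF_4$-subspace, form a finite Galois set. Let $P$ be its trace form.

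\begin{prop}\label{prop:prym}
For $g=4$ the row of degree $9$ is realized by a combination of $P$ and the forms of Proposition \ref{prop:theta}.
\end{prop}
\begin{proof}
Let $C$ be a real curve with ovals $O_1,\dots,O_s$, where $s>0$. We count the pairs fixed by complex conjugation. There are $40$ invariant and $40$ anti-invariant classes $\pm\chi$. For each of them, conjugation lifts to an involution $\sigma$ of $C_\chi$.

\emph{Invariant classes.} Here $\sigma$ is $\FF_4$-linear. If $\chi$ vanishes on exactly $j$ ovals, then $C_\chi$ has $s+2j$ ovals. By (G1), the fixed space of $\sigma$ in $V_\chi$ has dimension $3+j$. So in a suitable hyperbolic basis $\sigma=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, where $x$ is a hermitian form of rank $3-j$ on $\FF_4^3$.

A Lagrangian subspace amounts to a subspace $W\subset\FF_4^3$ with a hermitian form, and $\sigma$ adds $x|_W$ to this form. So the number of fixed Lagrangians is the sum of $2^{(\dim W)^2}$ over the subspaces $W$ which are totally isotropic for $x$. For $j=0,1,2,3$ we get
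\[1+9\cdot2=19,\quad1+13\cdot2+3\cdot16=75,\quad1+5\cdot2+16=27,\quad1+21\cdot2+21\cdot16+512=891.\]

The invariant classes form the group ${\rm H}^1(X,\FF_3)=\FF_3^4$, where $X$ is the quotient of $C(\CC)$ by conjugation. Restriction to the boundary of $X$ maps this group onto $\FF_3^s$ for the type $\tN_s$, and onto the vectors of sum zero for the type $\tD_s$. This gives the number $n_j$ of classes $\pm\chi$ with a given $j$, shown in the table below.

\emph{Anti-invariant classes.} Here $\sigma$ is semilinear. The fixed Lagrangians correspond to the Lagrangians of $V_\chi^\sigma\simeq\FF_2^6$ for the symmetric form $\langle\,,\rangle$. There are $135$ of them if this form is alternating. Otherwise they lie in the hyperplane $\langle v,v\rangle=0$, on which the form is alternating of rank four, and there are $15$. We claim that the alternating case occurs for exactly $f$ classes $\pm\chi$.

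The fixed curve $\gamma$ of $\sigma$ maps homeomorphically onto $C(\RR)$. For $z=v'+\zeta v$ with $v,v'\in V_\chi^\sigma$, the mod $2$ intersection numbers satisfy
\[\langle v,v\rangle=z\cdot\sigma z=z\cdot\gamma.\]
So the form is alternating if and only if the class of $\gamma$ is $\zeta$-invariant, that is, if and only if $\zeta\gamma\cup\zeta^2\gamma$ bounds a subsurface $Z$.

Such a $Z$ is preserved by $\sigma$, which has fixed points off its boundary. It therefore has constant degree $1$ or $2$ over $C(\CC)\smallsetminus C(\RR)$. Passing to its complement if necessary, we get a section of the covering over $C(\CC)\smallsetminus C(\RR)$ which extends across no oval. Hence $\chi$ is Poincar\'e dual to a sum $\sum_i\pm O_i$.

Conversely, the covering dual to such a sum is obtained by cutting three copies of $C(\CC)$ along the ovals and regluing them with shifts $\pm1$. The copy preserved by $\sigma$ is then a subsurface $Z$. Up to sign, the number of nonzero classes $\sum\pm O_i$ is $2^{s-1}$ for $\tN_s$ and $2^{s-1}-1$ for $\tD_s$. This proves the claim.

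We obtain $\sgn P=19n_0+75n_1+27n_2+891n_3+600+120f$, with these values:
\[
\begin{array}{c|ccccccc}
&\tN_1&\tN_2&\tN_3&\tN_4&\tD_1&\tD_3&\tD_5\\ \hline
n_0&27&18&12&8&0&9&5\\
n_1&13&18&18&16&40&27&15\\
n_2&0&4&9&12&0&0&10\\
n_3&0&0&1&4&0&4&10\\ \hline
\sgn P&2208&2640&3792&6800&3600&6720&12800
\end{array}
\]
It follows that the function
\[16400+3472f+16000\,\delta-224\,\kappa+640\tbinom f2+5248f\delta-9\sgn P\]
equals $2^9\cdot225$ on $\tD_5$ and vanishes on the other six types. By \eqref{eq:sig} it is the signature of a combination of the required kind.
\end{proof}

\section{The last invariant}\label{sec:last}

We now deal with the exceptional row. We call a mod $2$ invariant of $\Ncal^+_{h,0,l}$ an \emph{obstruction} if it vanishes on every curve with a rational point. By Hensel's lemma, the residue of an obstruction vanishes at any curve with a smooth closed point of odd degree. We write $\partial$ for the residue along the divisor of irreducible nodal curves.

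\begin{lm}\label{lm:obs}
Let $2\leq h+l\leq5$. If $h\geq1$, then $\partial$ embeds the obstructions on $\Ncal^+_{h,0,l}$ into the obstructions on $\Ncal^+_{h-1,0,l+1}$. On $\Ncal^+_{h,0,l}$ there is no nonzero obstruction of degree less than $h+2$, and at most one of degree $h+2$.
\end{lm}
\begin{proof}
Let $\eta$ be an obstruction. Its residue is defined where the first $l$ pairs are nonreduced, so by Lemma \ref{lm:cusp} it is defined on $\Ncal^+_{h-1,0,l+1}$. A curve with a rational point has a point of odd degree away from any given finite set. Hence $\partial\eta$ is an obstruction.

Rational tails have smooth rational points, so $\eta$ is unramified along the other boundary divisors of $\Ncal'_{h,0,l}$. If $\partial\eta=0$, then $\eta$ is constant by Lemma \ref{lm:const}, and hence zero.

It remains to treat $h=0$. A conic on which two pairs share exactly one point has a rational point. So $\eta$ extends to the stack of smooth conics with $l$ arbitrary effective divisors of degree two. This is a tower of projective bundles over ${\rm BPGL}_2$, whose invariants are freely generated by $1$ and the Brauer class of the conic \cite[Sec. 1.2]{DLP1}. Thus $\eta$ is a multiple of the Brauer class.
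\end{proof}

\begin{prop}\label{prop:beta}
For $g=3,4,5$ there is an obstruction $\beta^{(g)}$ of degree $g+2$ on $\Mcal_g$ over $\QQ$, which is nonzero on real curves of type $\emptyset$. For $g=3,4$ it equals $[q_\beta]_{g+2}$, for a form $q_\beta$ with values in $I^{g+2}$.
\end{prop}
\begin{proof}
\emph{Genus three and four.} Let $R$ be the finite \'etale subscheme of the Picard scheme which parametrizes the square roots $L$ of $\omega^{7-g}$. In both cases $h^0(L)=6$. The algebras ${\rm End}\,{\rm H}^0(L)$ descend to an Azumaya algebra $A$ over $R$, which splits at the points that come from line bundles. Let $T_A$ be the form $x\mapsto{\rm Trd}(x^2)$, and put
\[q_\beta={\rm Tr}_{R/F}\big(6\langle1\rangle-T_A\big).\]
If the curve has a rational point, then $A$ is split and $q_\beta=0$. By Lemma \ref{lm:obs} and induction, the values of $q_\beta$ lie in $I^{g+2}$.

For a real curve of type $\emptyset$, exactly $2^g$ real points of $R$ do not come from line bundles, by (G1)--(G3). At these points $A={\rm M}_3(\mathbb H)$, and $T_A$ has signature $-6$. So $\sgn q_\beta=3\cdot2^{g+2}$, as required.

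Both $\partial\beta^{(4)}$ and the pullback of $\beta^{(3)}$ are nonzero obstructions of degree $5$ on $\Ncal^+_{3,0,1}$. By Lemma \ref{lm:obs} they agree:
\begin{equation}\label{eq:beta}
\partial\beta^{(4)}=\beta^{(3)}.
\end{equation}

\emph{Genus five.} Let $V$ be the space of triples of quadrics on $\PP^4$, and let $\Delta\subset V$ be the discriminant. We first describe $\Delta$ outside codimension three in $V$.

Fix three non-collinear points, and for each of them a linear combination of the three quadrics which is to be singular there. These data have $18$ parameters. Together with passing through the points they impose $21$ linear conditions. Coincidences among the combinations lose fewer conditions than parameters. So the triples with three non-collinear singular points have codimension at least three. The same holds for the triples vanishing on a line, which include those with three collinear singular points.

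The remaining triples define reduced canonical curves. For these ${\rm H}^1(T_{\PP^4}|_C)=0$ by the Euler sequence, so $V$ induces a versal deformation of the singularities. Hence in codimension at most two we only meet curves with one node, two nodes or one cusp. They are irreducible because $\omega$ is very ample.

Let $z\in{\rm H}^6(\QQ(\Delta))$ be the value of $\beta^{(4)}$ on the normalization of the generic singular curve. It is unramified at curves with one node or one cusp, since there the normalized family is smooth. At a curve with two nodes, \eqref{eq:beta} shows that its residue is the corestriction, from the quadratic algebra of the nodes, of the value of $\beta^{(3)}$ on the normalization. This value is defined over the residue field itself, so the corestriction is zero.

Thus $z\in A^0(\Delta)$. As $A^1(V)=0$, there is an invariant $\beta$ of $V\smallsetminus\Delta$ with residue $z$, unique up to a constant.

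For $p\in\PP^4(F)$, let $V_p\subset V_F$ be the space of triples vanishing at $p$. A general member of any component of $V_p\cap\Delta$ has one node and is smooth at $p$, so $z$ vanishes on it. Hence $\beta$ is constant on $V_p\smallsetminus\Delta$. Any two spaces $V_p$ share a smooth member, so we can normalize $\beta$ to vanish on all of them.

The difference between $\beta$ and its translate by an element of ${\rm GL}_3(F)\times{\rm GL}_5(F)$ is unramified and vanishes on $V_p$, so it is zero. Therefore $\beta$ descends to the stack of curves which are neither trigonal nor hyperelliptic.

A trigonal curve of genus five has a unique $g^1_3$, say $L$. Since $h^0(L)=2$ and $h^0(\omega\otimes L^{-1})=3$ are coprime, $L$ is a line bundle over the field of definition. So the curve has a point of odd degree, and $\beta$ is unramified along the trigonal divisor. Hyperelliptic curves have codimension three. We have obtained an obstruction $\beta^{(5)}$ on $\Mcal_5$.

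Finally, cross $\Delta$ at a real one-nodal curve whose normalization has no real points. There $z\neq0$, so the value of $\beta^{(5)}$ changes. It is thus nonzero on some real curve, which must have type $\emptyset$.
\end{proof}

\section{Additive and multiplicative structure of $\Inv(\Mcal_g)$}\label{sec:mult}

We still need the rows of degree $12$ in genus five. The following Lemma is the version for $\Mcal_g$ of a theorem of Krasnov and van Hamel on real varieties (see \cite[Thm. 1.1]{BL}), and its proof is the usual one.

\begin{lm}\label{lm:top}
Over $\RR_0$, every function on types equals $\ev(\xi)$ for some invariant $\xi$ of degree $3g-3$.
\end{lm}
\begin{proof}
Write $\Mcal_g=[X/G]$, where $X$ is the variety of curves with a basis of $J[3]$ and $G={\rm GL}_{2g}(\FF_3)$. Let $G'=G\times{\rm Gal}(\CC/\RR)$. The mod $2$ \'etale cohomology of $\Mcal_g$ over $\RR_0$ or $\RR$ is the $G'$-equivariant cohomology of $X(\CC)$ \cite{Cox}.

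Fix a type $\tau$. Consider the pairs $(x,\sigma)$, where $\sigma\in G'\smallsetminus G$ is an involution which fixes $x\in X(\CC)$ and defines a real curve of type $\tau$. They form a manifold of real dimension $3g-3$, with a proper equivariant immersion into $X(\CC)$. Let $\xi$ be the invariant given by its equivariant fundamental class.

At a real curve without automorphisms, $\xi$ vanishes unless the type is $\tau$. In that case it is the Euler class of $3g-3$ copies of the sign representation, which is $\rho^{3g-3}$. So $\ev(\xi)$ is the indicator function of $\tau$.
\end{proof}

\begin{thm}\label{thm:add}
For each row of the table in Section \ref{sec:forms} there is an invariant $\xi_i$ with that degree and with that function $\ev(\xi_i)$. All of them are defined over $\QQ$, except for the two of degree $12$, which are defined over $\RR_0$.

They form a basis of $\Inv(\Mcal_g)$ if $g=4$ or if $k\supset\RR_0$. For $g=5$ and arbitrary $k$, those of degree less than $12$ freely generate a submodule containing all invariants of degree less than $12$.
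\end{thm}
\begin{proof}
By Corollary \ref{cor:basis} we only have to construct the $\xi_i$. The exceptional row is given by $\beta=\beta^{(g)}$, and the rows of degree $12$ by Lemma \ref{lm:top}. Each other row is realized by a form $q_i$ over $\QQ$, by Propositions \ref{prop:theta} and \ref{prop:prym}. Proceeding by increasing degree, we modify $q_i$ so that its values lie in $I^{d_i}$, and put $\xi_i=[q_i]_{d_i}$.

Suppose that the values of $q_i$ lie in $I^e$, with $e<d_i$. By Corollary \ref{cor:basis},
\[[q_i]_e=\sum_ja_j\xi_j+a\beta,\qquad a_j,a\in\Het(\QQ),\]
where $j$ runs over the non-exceptional rows of degree at most $e$. The left hand side vanishes on the types different from $\emptyset$, and the $\ev(\xi_j)$ are independent on these types. So each $a_j$ vanishes over $\RR$. It can therefore be lifted to an element $\tilde a_j\in I^{e-d_j}(\QQ)$ of signature zero.

If $g=4$, choose any lift $\tilde a\in I^{e-6}(\QQ)$ of $a$, taking $\tilde a=0$ when $a=0$. Replace $q_i$ by
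\[q_i-\sum_j\tilde a_jq_j-\tilde a\,q_\beta.\]
This form has values in $I^{e+1}$ and realizes the same row.

If $g=5$ we claim that $a=0$, so that the same replacement works without the last term. We may assume $e\geq7$. All the forms used so far depend only on $J[2]$ with its pairing. Hence $a\beta$ takes the same value on a hyperelliptic curve and on its quadratic twists. By the proof of Corollary \ref{cor:basis}, $\beta$ lies in $L_6$ and has coefficient $b=1$. So on the curve
\[y^2=u\prod_{j=1}^6\big((x-j)^2-t_j\big)\]
the iterated residue of $a\beta$ at $t_1=\dots=t_6=0$ is $a\,(c_\Theta+\{u\})\in\Het(\QQ(u))$. This does not depend on $u$, so $a=0$.

After finitely many steps we reach $e=d_i$. At the end, we add $\rho^{d_i-g-2}\beta$ to those $\xi_i$ of degree at least $g+2$ whose value on the type $\emptyset$ differs from the one in the table.
\end{proof}

\begin{thm}\label{thm:mult}
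Let $g$ be $4$ or $5$, and let $k\supset\RR_0$. Let $F_d$ be the space of functions on types spanned by the rows of degree at most $d$. Then $F_d\cdot F_e\subset F_{d+e}$, and there is an isomorphism of graded rings
\[\Inv(\Mcal_g)\simeq\Big(\bigoplus_{d\geq0}F_d\,\rho^d\Big)\otimes_{\FF_2[\rho]}\Het(k).\]
\end{thm}
\begin{proof}
Over $\RR_0$, evaluation on real curves is a ring homomorphism. By Theorem \ref{thm:add} it is injective, with image $\bigoplus F_d\,\rho^d$. The same Theorem shows that the invariants over $k$ are obtained by extension of scalars.
\end{proof}

For example, let $\alpha_d$ denote the generator of degree $d<12$ in genus five. Multiplying the corresponding rows gives
\[\alpha_4\cdot\alpha_6=\alpha_{10}+\rho^5\cdot\alpha_5.\]
Over an algebraically closed field this is the only nonzero product of two generators of positive degree. In genus four all such products vanish.

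Two questions are left open by our methods:
\begin{itemize}
\item Are both generators of degree $12$ of $\Inv(\Mcal_5)$ defined over $\QQ$?
\item Is $\Inv(\Mcal_6)$ free of rank $11$, the number of types of real curves of genus six?
\end{itemize}

\appendix
\section{Invariants modulo an odd prime}\label{app:odd}

\begin{thm}
Let $\ell$ be odd, and let $g$ be $4$ or $5$. Then $\Inv(\Mcal_g,{\rm H}_\ell)=\Het_\ell(k)$.
\end{thm}
\begin{proof}
Let $\xi\in L_r$ with $r>0$. By Proposition \ref{prop:lead}, it suffices to show that all the $c_\Gamma$ vanish. We call an automorphism of a graph \emph{odd} if it induces an odd permutation of the edges. If $\Gamma$ has one, then $c_\Gamma=0$. This applies to graphs with parallel edges, or with two loops at a vertex. By Proposition \ref{prop:rel}, only rational graphs are left. Rules (P) and (S) hold for every $\ell$, so we may assume that all vertices but the root are trivalent.

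Suppose there is a loop at a trivalent vertex. Contract the third edge, and apply $\sum_{j\neq i}c_{ij}=0$ with $i$ an end of the loop. All the other terms have parallel edges, so the graph is zero. If there is a single loop at a root of higher valence, remove it and double some hair. The resulting graph is zero. Pushing along that hair writes it as the original graph plus two graphs with parallel edges.

So we may assume that there are no loops and no parallel edges. Then each component contributes at least $3$ to the genus, and there is only one component. The graph is one of the seven cubic graphs in the proof of Proposition \ref{prop:graphs}, or one of $w_4$, $w_5$, $\theta_{310}$, $\theta_{220}$, $\theta_{211}$, or two circles with two hairs each joined by an edge.

The graphs $w_4$, $\theta_{211}$, the prism, $K_{3,3}$, and $K_{3,3}$ with a triangle each have an involution exchanging three pairs of edges. The graph $\theta_{220}$, the two joined circles and the other four cubic graphs each have an involution exchanging five pairs. So they all vanish, and $\theta_{310}$ vanishes by the IHX relation.

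It remains to treat $w_5$. Let $Z$ be the graph in which two vertices $p,q$ are each joined to four vertices $x,x',y,y'$, with two more edges $xx'$ and $yy'$. The automorphism $(x\,y)(x'\,y')$ is odd, so $Z=0$. Push $q$ along $qx$. One term has parallel edges. The other two are equal, because the permutation $(y\,y')$ exchanges them and is even on edges. In one of these terms push $x$ along $xp$. The only resulting graph without parallel edges is $w_5$, with root $p$. Hence $2w_5=\pm Z=0$.
\end{proof}

\end{document}
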